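\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\WW}{\mathbb W}\newcommand{\DD}{\mathbb D}
\newcommand{\one}{\mathbf 1}\newcommand{\ee}{\mathbf e}
\newcommand{\Pic}{\operatorname{Pic}}\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cork}{\operatorname{corank}}\newcommand{\Inj}{\operatorname{Inj}}

\title{Independence of the $2$-adic, $p$-adic and Archimedean Statistics of Hyperelliptic Curves over a Fixed Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Jacobian of a random hyperelliptic curve of large genus over a fixed finite field $\F_q$ of odd characteristic $p$ behaves independently at three places. When $q\equiv3\pmod4$, the group $2\Pic^0(X)(\F_q)[2^\infty]$ has the Cohen--Lenstra--Gerth distribution and is asymptotically independent of the $a$-number and of membership in any $p$-rank, Newton or Ekedahl--Oort stratum with fixed non-ordinary part. When $q\equiv1\pmod4$ we prove the corresponding statement for the $4$-rank. For every odd $q$, the Gaussian fluctuations of the zeros of the zeta function are independent of all these invariants jointly. The proof compares how much information each invariant carries along a family of quadratic twists.
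\end{abstract}

\section{Introduction}

The heuristics of Cohen and Lenstra \cite{CL} make two predictions about a random class group: each primary part follows an explicit law, and the parts at different primes are independent. Gerth \cite{Gerth} extended the first prediction to the prime $2$, and Friedman and Washington \cite{FW} carried the heuristics over to hyperelliptic curves over a finite field $\F_q$. For a curve one can ask about two further places. At the characteristic $p$ there is the $p$-divisible group of the Jacobian, with its $p$-rank, $a$-number and Newton polygon. At the archimedean place there are the zeros of the zeta function.

For fixed $q$ and growing genus, the statistics at $2$, at $p$ and at infinity have been studied one place at a time, by unrelated methods. In this paper we show that they are independent.

Let $f\in\F_q[T]$ be uniformly random among monic squarefree polynomials of degree $2g+1$. Let $X_f$ be the curve $y^2=f$, let $J_f$ be its Jacobian, and put
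\[
G(f)=2\Pic^0(X_f)(\F_q)[2^\infty].
\]
By a \emph{stratum condition} we mean any one of the following conditions on $f$:
\begin{itemize}
\item the $p$-rank of $J_f$ is $g-c$, for a fixed $c$;
\item the Newton polygon, or the Ekedahl--Oort type, of $J_f$ is the sum of a fixed one and an ordinary one;
\item for a fixed $i$, the local-local part of $J_f[p^i]$ is a fixed group scheme over $\F_q$;
\item the $a$-number of $J_f$ lies in a given set, which may depend arbitrarily on $g$.
\end{itemize}
Write $\mu(A)=|\operatorname{Aut}A|^{-1}\prod_{i\ge1}(1-2^{-i})$ for a finite abelian $2$-group $A$. Write $\mu_{CL}$ and $\mu_S$ for the limiting corank laws of large uniformly random square and symmetric matrices over $\F_2$. The next two theorems are special cases of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:A}
Fix an odd prime power $q$ and a stratum condition $\mathcal S$, and let $g\to\infty$. If $q\equiv3\pmod4$, then for every finite abelian $2$-group $A$,
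\[
\PP[\mathcal S\text{ and }G(f)\cong A]=\mu(A)\,\PP[\mathcal S]+o(1).
\]
If $q\equiv1\pmod4$, then $\PP[\mathcal S\text{ and }\dim G(f)[2]=r]=\mu_S(r)\,\PP[\mathcal S]+o(1)$ for every $r\ge0$.
\end{theorem}

Fix $0<\vartheta<1/2$. Let $N_\vartheta(f)$ count the Frobenius eigenvalues $\sqrt q\,e^{2\pi i\theta}$ of $X_f$ with $|\theta|\le\vartheta$, and set
\[
\Xi(f)=\frac{N_\vartheta(f)-4g\vartheta}{\sqrt{(2/\pi^2)\log g}}.
\]
Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:B}
Fix an odd prime power $q$, a stratum condition $\mathcal S$, a finite abelian $2$-group $A$ and a real number $x$. As $g\to\infty$,
\[
\PP[\mathcal S,\ G(f)\cong A,\ \Xi(f)\le x]=\Phi(x)\,\PP[\mathcal S,\ G(f)\cong A]+o(1).
\]
For $q\equiv3\pmod4$ this equals $\PP[\mathcal S]\,\mu(A)\,\Phi(x)+o(1)$.
\end{theorem}

At the prime $2$, the $4$-rank of a quadratic number field is the corank of a matrix of residue symbols, by R\'edei \cite{Redei}. Its distribution was found by Fouvry and Kl\"uners \cite{FK}, and Smith \cite{Smith} proved Gerth's conjecture in full. Our starting point is the paper of Gorokhovsky and Liu \cite{GL}. They obtained the $4$-rank distribution for hyperelliptic curves over a fixed $\F_q$, allowing finitely many local conditions. A stratum condition is global: the $a$-number, for instance, is the corank of a $g\times g$ matrix built from the coefficients of $f^{(p-1)/2}$. When $\mathcal S$ is vacuous, the first half of Theorem~\ref{thm:A} is the function field analogue of Smith's theorem. We do not assume that analogue, but the point of the theorem is the independence.

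At $p$, Cais, Ellenberg and Zureick-Brown \cite{CEZB} proposed a model for random $p$-divisible groups and collected data on hyperelliptic curves. Garton, Thunder and Weir \cite{GTW} studied the distribution of $a$-numbers in characteristic $3$. The closest earlier work linking $p$ with another prime is that of Achter and Pries \cite{AP}, who computed monodromy groups of hyperelliptic $p$-rank strata at odd primes. This gives class group statistics when $g$ is fixed and $q\to\infty$. At infinity, the central limit theorem for $N_\vartheta$ alone is due to Faifman and Rudnick \cite{FR}, who work with $f$ of even degree.

There are three limits to what we prove. We say nothing about the odd part of $\Pic^0(X_f)(\F_q)$, where only finitely many moments are known for each $q$; see \cite{Ellenberg}. For $q\equiv1\pmod4$, Theorem~\ref{thm:A} stops at the $4$-rank. Finally, we do not evaluate $\PP[\mathcal S]$, and the theorems give conditional distributions only when it is bounded below.

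\subsection{Outline of the argument}

A random $f$ can be written as $wm$, where $m$ is random and $w$ runs over a set $W$ of products of a few small primes. This is the Tur\'an--Kubilius device used by K\'atai \cite{Katai}. For each $m$, an invariant of $X_{wm}$ becomes a function on $W$. We compare how many such functions can occur, in a way reminiscent of Tao's entropy argument \cite{Tao}.
\begin{enumerate}
\item In Section~\ref{s:redei} we present $G(f)$ by a R\'edei matrix over $\Z_2$. Modulo $2^k$, its entries are sums of symbols that involve at most $k+1$ primes each. In Section~\ref{s:matrices} we prove the random matrix estimates needed for its reduction modulo $2$.
\item In Section~\ref{s:witt} we show that the $p$-adic invariants produce very few functions on $W$. The reason is that, at a finite level, a quadratic twist is undone by multiplication by a Teichm\"uller element.
\item In Section~\ref{s:indep} we show that $w\mapsto G(wm)$ is extremely unlikely to correlate with any one prescribed function. A union bound gives Theorem~\ref{thm:A}. The zeros carry even more information than $G$, and a second union bound gives Theorem~\ref{thm:B}.
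\end{enumerate}
Product sets of twists, and the control of higher pairings by Frobenius in a governing field, are ideas of Smith \cite{Smith}. Our matrix comes from a presentation of Koch type \cite{Koch}, as in Morishita's treatment of class groups through Milnor invariants \cite{Morishita}.

\subsection{Notation}
\begin{itemize}
\item A \emph{prime} is a monic irreducible polynomial in $\F_q[T]$. We put $|D|=q^{\deg D}$, and $[Q/P]\in\F_2$ is the residue symbol $(\frac QP)$ written additively.
\item $\mathcal M_n$ is the set of monic polynomials of degree $n$. The integer $n$ is odd and tends to infinity, and $L=\log n$.
\item For any $f\in\mathcal M_n$, squarefree or not, $X_f$ is the smooth projective curve with function field $\F_q(T,\sqrt f)$. We put $\rk_k(f)=\dim 2^{k-1}G(f)/2^kG(f)$.
\item $\Inj_a(\mathcal V)$ is the set of linearly independent $a$-tuples in an $\F_2$-vector space $\mathcal V$.
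\item $\E_w$ is a uniform average over $w$. The letter $c$ denotes small positive constants. All constants may depend on the parameters that stay fixed as $n\to\infty$.
\end{itemize}

\section{A R\'edei Matrix over $\Z_2$}\label{s:redei}

\subsection{A presentation by inertia and Frobenius}

Let $\Omega$ be the maximal pro-$2$ extension of $\F_q(T)$ in which all primes have ramification index at most $2$ and whose completions above $\infty$ embed in $\F_q((1/T))(\sqrt T)$. Its constant field is $\F_q$. Its quadratic subfields are generated by the square roots of monic squarefree polynomials. Let $\mathcal G$ be its Galois group, and let $\mathcal G_S$ be the largest quotient unramified at the primes outside a finite set $S$.

Let $\mathcal F_S$ be the pro-$2$ group $\langle x_P\ (P\in S)\mid x_P^2\rangle$, and let $\mathcal F=\varprojlim\mathcal F_S$. Choose a decomposition group in $\mathcal G$ at each place, and send $x_P$ to the generator of inertia at $P$. These generators are dual to the characters of the $\sqrt P$, so the maps $\mathcal F_S\to\mathcal G_S$ and $\mathcal F\to\mathcal G$ are onto. Choose, once and for all, elements $y_P\in\mathcal F$ lifting Frobenius elements at $P$, and $y_\infty\in\mathcal F$ lifting the generator of the decomposition group at $\infty$.

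\begin{lemma}\label{lem:koch}
The kernel of $\mathcal F_S\to\mathcal G_S$ is normally generated by $y_\infty^2$ and the $[x_P,y_P]$ with $P\in S$.
\end{lemma}
\begin{proof}
These elements lie in the kernel. Let $\eta\colon\mathcal F_S\to\Gamma$ be a surjection onto a finite $2$-group that kills them. We show by induction on $|\Gamma|$ that $\eta$ factors through $\mathcal G_S$.

Take a central subgroup $\Gamma_0$ of order $2$. By induction, $\eta\bmod\Gamma_0$ is a Galois representation. It lifts to $\Gamma$ locally everywhere: by $\eta(x_P),\eta(y_P)$ at $P\in S$, by $\eta(y_\infty)$ at $\infty$, and elsewhere because it is unramified. By the Hasse principle for the Brauer group it has a global lift $\eta'$.

Twisting by characters of square roots of primes, we make $\eta'$ unramified at primes outside $S$, and equal to $\eta(x_P)$ on a generator of tame inertia at each $P\in S$. Twisting by the quadratic character of the constant field if necessary, we make it trivial on a Frobenius element at $\infty$ that fixes $\sqrt T$. A generator of tame inertia at $\infty$ maps into $\eta(y_\infty)\Gamma_0$, whose elements have trivial square. So $\eta'$ factors through $\mathcal G_S$, and it agrees with $\eta$ on generators.
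\end{proof}

\subsection{Symbols and the matrix of a fixed curve}

Let $E_S\cong(\Z/2\Z)^S$ be the abelianization of $\mathcal F_S$, and put
\[
\mathcal A_S=\bigoplus_{Q\in S}\big(\Z_2[E_S]/(1+x_Q)\big)\ee_Q .
\]
This module has the $\Z_2$-basis $\ee_{Q,I}=\prod_{P\in I}(1-x_P)\,\ee_Q$, for $I\subseteq S-\{Q\}$. The rule $x_Q\mapsto(\ee_Q,x_Q)$ defines a homomorphism $\mathcal F_S\to\mathcal A_S\rtimes E_S$. For $y\in\mathcal F$, let $c_{Q,I}(y)$ be the coefficient of $\ee_{Q,I}$ in the image of $y$. It does not depend on the choice of $S\supseteq I\cup\{Q\}$. We call
\[
c(P,Q,I)=c_{Q,I}(y_P)\in\Z_2
\]
a \emph{symbol}, with \emph{support} $\{P,Q\}\cup I$. For $P\ne Q$ we have $c(P,Q,\varnothing)\equiv[Q/P]\pmod2$.

\begin{proposition}\label{prop:matrix}
Let $S$ be the set of primes dividing $f\in\mathcal M_n$ to odd order. Let $\epsilon_P\in\{0,1\}$ be the parity of $\sum_{Q\in S}c(P,Q,\varnothing)$, and set
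\begin{equation}\label{eq:matrix}
M_{PQ}=\sum_{I\subseteq S-\{Q\}}2^{|I|}c(P,Q,I)-\epsilon_P\one_{P=Q}\qquad(P,Q\in S).
\end{equation}
The rows of this matrix sum to zero. After deleting the row and column of any one prime, its cokernel is $G(f)$.
\end{proposition}
\begin{proof}
Let $\chi$ be the character sending every $x_P$, $P\in S$, to $-1$. Its kernel in $\mathcal G_S$ is the Galois group of the maximal unramified pro-$2$ extension of $\F_q(X_f)$ in which the point at infinity splits. By class field theory, the abelianization of this kernel is $\Pic^0(X_f)(\F_q)[2^\infty]$.

Specializing $E_S$ by $\chi$ gives a map $\mathcal F_S\to\Z_2^S\rtimes\{\pm1\}$. The kernel of $\chi$ in $\mathcal F_S$ has $|S|-1$ generators, so this map identifies its abelianization with the lattice $\Lambda$ of vectors of sum zero. The element $y_Px_P^{\epsilon_P}$ maps to the row $M_P$, which therefore lies in $\Lambda$. The commutator $[x_P,y_P]$ maps to $\pm2M_P$, and $y_\infty^2$ maps to zero because $\chi(y_\infty)=-1$. By Lemma~\ref{lem:koch},
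\[
\Pic^0(X_f)(\F_q)[2^\infty]\cong\Lambda/\langle2M_P\rangle,\qquad\text{so}\qquad G(f)\cong\Lambda/\langle M_P\rangle .
\]
In the first quotient, $M_P$ is the Frobenius element of the point above $P$. The sum of these points is linearly equivalent to a multiple of the point at infinity. Hence $\sum_PM_P\in\langle2M_P\rangle$, and any one row is a combination of the others. Deleting one coordinate identifies $\Lambda$ with $\Z_2^{|S|-1}$.
\end{proof}

We record three consequences. First, $G(f)/2^kG(f)$ is determined by the residues modulo $2^k$ of the symbols supported in $S$ with $|I|<k$.

Second, the reduction $\bar M$ of $M$ modulo $2$ is the usual R\'edei matrix. In the language of \cite{GL} it is \emph{$C$-symmetric}, meaning that $\bar M-\bar M^\intercal=C$. By quadratic reciprocity, $C_{PQ}=\frac{q-1}2\deg P\deg Q$ for $P\ne Q$.

Third, delete a row and column of $M$ as in the proposition, and let $k\ge2$. Let $\mathcal V$ and $\mathcal V'$ be the reductions modulo $2$ of the right and left kernels of $M\bmod2^{k-1}$. Smith normal form shows that both have dimension $\rk_{k-1}(f)$, and that
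\begin{equation}\label{eq:pairing}
b(y,x)=2^{1-k}\,\tilde y^\intercal M\tilde x\bmod2\qquad(y\in\mathcal V',\ x\in\mathcal V)
\end{equation}
is a well-defined pairing of corank $\rk_k(f)$. Here $\tilde x$ and $\tilde y$ are lifts lying in those kernels.

\section{Perturbations of Random $C$-symmetric Matrices}\label{s:matrices}

In this section $C$ is an alternating $N\times N$ matrix over $\F_2$, and $M$ is a uniformly random $C$-symmetric matrix. Xu and Zhu \cite{XZ} used mixed moments and truncated inversion to show that $M$ and a diagonal perturbation of $M$ have nearly independent coranks. We need a version with four matrices and a character.

\subsection{Mixed moments}

\begin{lemma}\label{lem:moments}
Let $\Delta_i$ be at most four symmetric matrices, and fix integers $a_i\ge0$. Let $\kappa\le N$. Suppose that $\Delta_i+\Delta_j$ has rank at least $\kappa$ for $i\ne j$, and that each $C+\Delta_i+\Delta_j$, including $i=j$, is zero or has rank at least $\kappa$. Let $X$ run over $\prod_i\Inj_{a_i}(\ker(M+\Delta_i))$. Then for every linear form $\lambda$ in the entries of $X$,
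\[
\E\sum_X(-1)^{\lambda(X)}=2^t\,\one_{\lambda=0}+O(2^{-\kappa}).
\]
Here $t$ is the number of unordered pairs of vectors of $X$ whose blocks $i,j$ satisfy $C+\Delta_i+\Delta_j=0$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_s$ be independent. After a change of basis, one sees that the event that $Mv_i=w_i$ for all $i$ has probability $2^{-sN+\binom s2}$ if $v_i^\intercal w_j+v_j^\intercal w_i=v_i^\intercal Cv_j$ for all $i<j$. Otherwise it is empty.

Let $a=\sum a_i$. Up to $O(2^{-N})$, the terms whose $a$ vectors are jointly independent therefore contribute
\[
2^{\binom a2}\,\E_X(-1)^{\lambda(X)}\prod_{\{v,v'\}}\one[v^\intercal(C+\Delta_i+\Delta_j)v'=0].
\]
Here $X$ is a uniformly random $a$-tuple of vectors, and $v,v'$ lie in blocks $i,j$. Expand the $\binom a2-t$ nontrivial indicators in characters. The constant term gives $2^t\one_{\lambda=0}$. In any other term, fix all vectors except one pair that occurs. The phase is then a bilinear form of rank at least $\kappa$ plus an affine function, so its average is at most $2^{-\kappa}$ in absolute value.

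For the remaining terms, fix the nonzero kernel of the map $\bigoplus\F_2^{a_i}\to\F_2^N$ defined by $X$. Then $X$ is given by an injection $\xi$ of the quotient $\F_2^s$ into $\F_2^N$. Take a nonzero element of the kernel, and let $v_i\in\F_2^s$ be the images of its components. They sum to zero, and they are not all zero because each block is independent. If there are four and they are all equal, replace the last two components by zero. Now some coordinate of $\F_2^s$ is nonzero for exactly two of them, say $v_i$ and $v_j$.

The kernel conditions force $\sum_l\Delta_l\xi(v_l)=0$. In this equation one column of $\xi$ has coefficient $\Delta_i+\Delta_j$. So there are at most $2^{sN-\kappa}$ possible $\xi$, and each has probability $O(2^{-sN})$.
\end{proof}

From now on either $C=0$ or $C$ has rank at least $N/10$. In the first case put $m_a=2^{\binom a2}$ and $\mu_*=\mu_S$. In the second put $m_a=1$ and $\mu_*=\mu_{CL}$. Define
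\[
\iota_a(M)=|\Inj_a(\ker M)|,\qquad\psi_r(M)=\one[\cork M=r]-\mu_*(r).
\]

\begin{lemma}\label{lem:inversion}
Given $r$ and $\varepsilon>0$, there are $b$ and $\varepsilon'>0$ with the following property. If any two random square matrices $M_1,M_2$ satisfy $|\E\,\iota_a(M_1)\iota_{a'}(M_2)-m_am_{a'}|\le\varepsilon'$ for all $0\le a,a'\le b$, then $|\E\,\psi_r(M_1)\psi_r(M_2)|\le\varepsilon$.
\end{lemma}
\begin{proof}
For $a\ge r$ put $c_a=(-1)^{a-r}2^{\binom{a-r}2}\binom ar_2/|\mathrm{GL}_a(\F_2)|$, so that $c_am_a=O(2^{-a})$. For $s\ge1$ we have the identity $\sum_{i\le h}(-1)^i2^{\binom i2}\binom si_2=(-1)^h2^{\binom{h+1}2}\binom{s-1}h_2$. Together with $\binom{s-1}h_2\le\binom s{h+1}_2$, it gives
\[
\Big|\one[\cork=r]-\sum_{r\le a<b}c_a\iota_a\Big|\le|c_b|\iota_b .
\]
The $m_a$ are the limiting means of $\iota_a$ for symmetric or for unrestricted matrices, so $\mu_*(r)=\sum c_am_a$. Thus $\psi_r=\sum_{a<b}c_a(\iota_a-m_a)+O(|c_b|\iota_b+2^{-b})$. Multiplying two such expressions and taking expectations gives $O(2^{-b})+O_b(\varepsilon')$.
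\end{proof}

\subsection{Resampling the diagonal}

Let $B$ be a set of at most $N/2$ indices containing $1$, and let $R$ be a set of $\rho$ indices outside $B$. Let $\mathcal E$ denote averaging over the diagonal entries of $M$ outside $B$. For $z\in\F_2^R$ put
\[
M_z=M+\sum_{i\in R}z_i(\ee_1+\ee_i)(\ee_1+\ee_i)^\intercal .
\]
For a linear form $\lambda$ in the entries of $(Y,X)$, put
\[
\Theta^\tau_s(M,\lambda)=\one[\cork M\le\tau]\sum_{Y\in\Inj_s(\ker M^\intercal)}\ \sum_{X\in\Inj_s(\ker M)}(-1)^{\lambda(Y,X)} .
\]

\begin{proposition}\label{prop:resample}
Fix $r$, $s$ and $\varepsilon>0$.
\begin{enumerate}
\item[(a)] For independent uniform $M,z,z'$, we have $|\mathcal E\,\psi_r(M_z)\psi_r(M_{z'})|\le\varepsilon$ with probability $1-O(2^{-c\rho})$.
\item[(b)] Let $C\ne0$, and let $\tau$ be large in terms of $s$ and $\varepsilon$. For each $\lambda$, we have $|\mathcal E\,\Theta^\tau_s(M,\lambda)-2^{s^2}\one_{\lambda=0}|\le\varepsilon$ with probability $1-O(2^{-cN})$.
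\end{enumerate}
\end{proposition}
\begin{proof}
A fixed $h\times h$ matrix plus a uniform diagonal matrix has rank at least $h/4$ with probability at least $1-e^{-h/8}$. Indeed, on passing from one leading principal submatrix to the next, at most one value of the new diagonal entry leaves the rank unchanged. We use this to verify the rank hypotheses of Lemma~\ref{lem:moments}. When they fail, the expectations over $M$ below are still $O(1)$, by H\"older's inequality and the case of a single matrix. Let $\Delta$ be a uniform diagonal matrix supported outside $B$.

(a) Put $\Delta'=M_z+M_{z'}$. We compute the first two moments of $\mathcal E\,\iota_a(M_z)\iota_{a'}(M_{z'})$ by applying Lemma~\ref{lem:moments} to $M_z$ with the matrices $0,\Delta',\Delta,\Delta+\Delta'$. The sum of any two of these has uniform diagonal on $R$. So the mean is $m_am_{a'}+O(2^{-c\rho})$ and the variance is $O(2^{-c\rho})$. Now use Chebyshev's inequality and Lemma~\ref{lem:inversion}.

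(b) Since $M^\intercal=M+C$, we use the matrices $0,C,\Delta,C+\Delta$. They give $\E|\mathcal E\,\Theta_s^\infty(M,\lambda)-2^{s^2}\one_{\lambda=0}|^2=O(2^{-cN})$. For $\tau\ge s$ we also have $|\Theta_s^\infty(M,\lambda)-\Theta_s^\tau(M,\lambda)|\le2^{-\tau}\Theta^\infty_{s+1}(M,0)$. Apply Chebyshev's inequality for $s$ and for $s+1$.
\end{proof}

\section{Dieudonn\'e Modules of Quadratic Twists}\label{s:witt}

\subsection{The modules $\DD_j$}

Let $\WW_j$ denote Witt vectors of length $j$, with Frobenius $F$ and Verschiebung $V$. Define the finite Dieudonn\'e module
\[
\DD_j(f)=\ker\big(F^j\colon H^1(X_f,\WW_j\mathcal O)\to H^1(X_f,\WW_j\mathcal O)\big).
\]
The $a$-number of $X_f$ is $\dim_{\F_q}\DD_1(f)$. We ignore twists of scalars by fixed powers of Frobenius, which only relabel isomorphism classes.

\begin{lemma}\label{lem:strata}
For each of the first three kinds of stratum condition there is a $j$, independent of $g$, such that the condition holds exactly when $\DD_j(f)$ lies in a fixed finite set of isomorphism classes.
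\end{lemma}
\begin{proof}
If $H$ is the Dieudonn\'e module of $J_f$, then $H^1(X_f,\WW_j\mathcal O)=H/V^jH$; see \cite{Oda}. Only the local-local summand $H_0$ contributes to $\DD_j(f)$, and $V^{-j}$ identifies $\DD_j(f)$ with $(F^{-j}H_0\cap V^{-j}H_0)/H_0$.

Let the $p$-rank be $g-h$, so that $H_0$ has rank $2h$. The kernel of $V$ on $p^{-1}H_0/H_0$ has dimension $h$, and $F$ is nilpotent on it. So the kernel of $V$ on $\DD_j(f)$ has dimension between $\min(j,h)$ and $h$. Hence $\DD_j(f)$ detects whether $h$ equals any given integer less than $j$.

We have $|\DD_j(f)|\le q^{jh}$. If $j\ge2hi$, the $p^i$-torsion of $\DD_j(f)$ is $p^{-i}H_0/H_0$, which determines the local-local part of $J_f[p^i]$. For $i=1$ this gives the Ekedahl--Oort type. For $i$ large in terms of $h$ it gives the Newton polygon, since the isogeny class of a $p$-divisible group is determined by a truncation whose level depends only on the height \cite{NV}.
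\end{proof}

\subsection{Counting the functions of the twist}

Fix $j$ and $b_0$. Let $[\DD_j(f)]$ be the isomorphism class of $\DD_j(f)$ if its order is at most $b_0$, and the symbol $*$ otherwise.

\begin{proposition}\label{prop:witt}
Let $Z$ be a finite set of primes. Let $W$ be a set of squarefree products of primes of $Z$, all of the same degree $d\ge1$. As $m$ ranges over $\mathcal M_{n-d}$, there are at most $2^{O(|Z|d^2)}$ functions $w\mapsto[\DD_j(wm)]$ on $W$. There are at most $n^{O(1)}2^{O(|Z|d^2)}$ functions $w\mapsto\dim\DD_1(wm)$. The constants depend only on $q$, $j$ and $b_0$.
\end{proposition}
\begin{proof}
Since $p$ is odd, the $(-1)$-eigenspace of the hyperelliptic involution on $\WW_j(\F_q(X_f))$ consists of the vectors $(a_0,\dots,a_{j-1})$ with all $a_i\in\F_q(T)\sqrt f$. Let $\mathcal H_f$ be the cokernel of $F^j$ on this group. For a place $v$ of $\F_q(T)$ and $s\in\frac12\Z$, let $\Lambda_{f,v}(s)\subseteq\mathcal H_f$ be the image of the subgroup
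\[
\{(a_i):v(a_i)\ge p^{i+j}s\text{ for all }i\}.
\]
Push $\WW_j\mathcal O_{X_f}$ forward to $\PP^1$. Its invariant part has no $H^1$, and its anti-invariant part has no $H^0$. On the latter $F^j$ is injective. The stalks of its cokernel inject into $\mathcal H_f$, because local rings of $X_f$ are integrally closed, and their images are the $\Lambda_{f,v}(0)$. The long exact sequence gives $\DD_j(f)=\bigcap_v\Lambda_{f,v}(0)$.

Fix $w_0\in W$, and drop the subscript $f$ when $f=w_0m$. For $w\in W$ put $z=\sqrt{ww_0}$. Multiplication by the Teichm\"uller element $[z]^{p^j}$ sends $(a_i)$ to $(z^{p^{i+j}}a_i)$. Since $[z]^{p^j}F^j=F^j[z]$, it induces an isomorphism $\mathcal H_{wm}\to\mathcal H$. Under this isomorphism,
\begin{equation}\label{eq:twist}
\DD_j(wm)=\bigcap_v\Lambda_v\big(\tfrac12v(ww_0)\big).
\end{equation}
Its Frobenius and Verschiebung become $\nu_{ww_0}^{-1}F$ and $V\nu_{ww_0}$, where $\nu_D$ is the automorphism of $\mathcal H$ given by multiplication by $[D]^{p^j(p-1)/2}$.

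For integers $s\ge0$ put $\mathcal N(s)=\Lambda_\infty(-s)\cap\bigcap_{v\ne\infty}\Lambda_v(0)$. Unless our function is constantly $*$, we can choose $w_0$ so that $\mathcal N(0)=\DD_j(w_0m)$ has order at most $b_0$. The index of $\Lambda_\infty(0)$ in $\Lambda_\infty(-s)$ is $q^{O(s)}$, so $\mathcal N=\mathcal N(pd)$ has order $2^{O(d)}$. The group \eqref{eq:twist} lies in $\mathcal N(d)$. The maps $F$ and $\nu_D$, for $D\mid ww_0$, send $\mathcal N(d)$ into $\mathcal N$, and $V$ preserves $\mathcal N$. So all the modules $\DD_j(wm)$ can be recovered from:
\begin{itemize}
\item the element $w_0$, and the group $\mathcal N$ with its scalar multiplication;
\item the subgroups $\mathcal N(d)$, $\mathcal N\cap\Lambda_P(\frac12)$ and $\mathcal N\cap\Lambda_P(1)$, for $P\in Z$;
\item the intersections with $\mathcal N\times\mathcal N$ of the graphs of $F$, $V$ and $\nu_P$, for $P\in Z$.
\end{itemize}
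These are $O(|Z|)$ subgroups of groups of order $2^{O(d)}$. There are $2^{O(d^2)}$ choices for each, which proves the first bound.

For the second bound take $j=1$ and any $w_0$. Then $\mathcal H$ is a vector space of dimension $p-1$ over $\F_q(T^p)$, and the $\Lambda_v(0)$ define a vector bundle on the projective line with coordinate $T^p$. It has $h^0=h^1\le n$, so it has one of $n^{O(1)}$ splitting types. We have $\Lambda_\infty(-d)=T^{pd}\Lambda_\infty(0)$ and $\Lambda_P(1)=P^p\Lambda_P(0)$. For a prime $P$ dividing an element of $W$, the lattice $\Lambda_P(\frac12)$ is given by a subgroup of $\Lambda_P(0)/\Lambda_P(1)$, which has order $2^{O(d)}$. These data determine the dimension of \eqref{eq:twist}.
\end{proof}

\section{Independence}\label{s:indep}

\subsection{Grids of twists}

Fix integers $k,K\ge1$ and a constant $C_0$. Put $\ell=\lceil L^{k+2}\rceil$ and $\rho=\lceil L^{1/2}\rceil$. A \emph{grid} consists of disjoint sets of primes $Z_0,\dots,Z_K$ such that:
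\begin{itemize}
\item $|Z_0|=\lceil L\rceil$ and $|Z_1|=\dots=|Z_K|=\ell$;
\item the primes of $Z_i$ have a common degree $d_i$, with $q^{d_i}\ge L\ell$;
\item $d=\sum_id_i$ is at most $C_0\log L$.
\end{itemize}
We put $U=Z_1\times\dots\times Z_K$, and let $W$ be the set of products $P_0\cdots P_K$ with $P_i\in Z_i$. Below, $m$ is uniform in $\mathcal M_{n-d}$, and all estimates are uniform in the grid.

\begin{lemma}\label{lem:TK}
Let $\psi$ be a function on $\mathcal M_n$, bounded independently of $n$, and fix $k$ and $K$. Suppose that for every $C_0$, all grids satisfy $|\E_m\E_{w\in W}\psi(wm)|\le\delta+o(1)$. Then $|\E_f\psi(f)|\le\delta+o(1)$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the set of primes with $L\ell\le|P|\le(L\ell)^{C_1}$. Then $\sigma=\sum_{\mathcal P}|P|^{-1}$ tends to $\log C_1$. Choose $P\in\mathcal P$ with probability $1/(\sigma|P|)$, and multiply it by a uniform element of $\mathcal M_{n-\deg P}$. The density of the product at $f$ is $\sigma^{-1}\#\{P\in\mathcal P:P\mid f\}$, which has mean $1$ and variance at most $1/\sigma$.

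Repeating this, the law of $P_0\cdots P_Km$ is within $(K+1)\sigma^{-1/2}$ of uniform in total variation. The $P_i$ are distinct with probability $1-o(1)$. Given this and their degrees, their law is an average of the uniform laws on grids. Now let $C_1\to\infty$.
\end{proof}

Call a prime \emph{small} if its degree is at most $L^2$. Call $m$ \emph{regular} if:
\begin{itemize}
\item it is coprime to the primes of the grid;
\item it has at most $2L$ distinct prime factors, of which at most $(\log L)^2$ are small;
\item its other prime factors are simple and have distinct degrees, at least $L/3$ of these degrees are odd, and at least $\rho$ of them exceed $\sqrt n$.
\end{itemize}
A random $m$ is regular with probability $1-o(1)$. Indeed, the first condition fails with probability $O(1/L)$, and a repeated degree $t>L^2$ has probability at most $\sum t^{-2}$. The counts follow from Chebyshev's inequality, since divisibility by primes of degree at most $\frac12\deg m$ gives pairwise independent events. For regular $m$, let $R=\{Q_1,\dots,Q_\rho\}$ consist of its $\rho$ prime factors of largest degree.

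\subsection{Equidistribution of symbols}

We use the Chebotarev density theorem in the following form \cite[Proposition 6.4.8]{FJ}. Consider a tame Galois extension of $\F_q(T)$ with group $\Gamma$ and constant field $\F_q$. Suppose its ramified places have degrees less than $t$, with sum at most $h\ge1$. Then the proportion of primes of degree $t$ whose Frobenius lies in a conjugation-invariant set $\mathcal C$ is
\begin{equation}\label{eq:cheb}
\frac{|\mathcal C|}{|\Gamma|}\big(1+O(h|\Gamma|q^{-t/2})\big).
\end{equation}

For $\alpha\in\F_2^K$, a prime $Q$ outside the grid, and $u=(P_1,\dots,P_K)\in U$, put
\[
A^\alpha_Q(u)=\sum_{i=1}^K\alpha_i\sum_Ic(Q,P_i,I)\bmod2,
\]
where $I$ runs over the $(k-1)$-element subsets of $\{P_l:1\le l\le K,\ l\ne i\}$.

\begin{lemma}\label{lem:entropy}
Let $\mathcal I\subseteq\{1,\dots,K\}$ have $k$ elements. Suppose that $\alpha$ is not constant on $\mathcal I$, or that $k=K=1$ and $\alpha=1$. Let $U'\subseteq U$ project injectively to $\prod_{i\in\mathcal I}Z_i$. Among the primes $Q$ of any given degree $t\ge\sqrt n$, the proportion for which $A_Q^\alpha|_{U'}$ is a given function is at most $2^{-|U'|+O(\ell^{k-1})}$.
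\end{lemma}
\begin{proof}
For $k=1$ we have $A^\alpha_Q(P)=[P/Q]$, and \eqref{eq:cheb} applies directly. Let $k\ge2$ and $S=Z_1\cup\dots\cup Z_K$. Let $\mathfrak a$ be the augmentation ideal of $\F_2[E_S]$, and let $\bar{\mathcal A}$ be the quotient of $\mathcal A_S/2\mathcal A_S$ by $\mathfrak a^k$. The $\ee_{P,I}$ with $i\le|I|<k$ form a basis of $\mathfrak a^i\bar{\mathcal A}$. Let $\tilde\Gamma$ be the image of $\mathcal F_S$ in $\bar{\mathcal A}\rtimes E_S$. Its order is $2^{O(\ell^k)}$. The formula for $A_Q^\alpha$, with $y_Q$ replaced by a general element, defines a map $A\colon\tilde\Gamma\to\F_2^{U'}$.

The fibers of $A$ all have the same size. To see this, take $u=(P_l)\in U'$ and $i,i'\in\mathcal I$ with $\alpha_i\ne\alpha_{i'}$. The commutator of $x_{P_i}$ and $x_{P_{i'}}$ maps to $(1+x_{P_{i'}})\ee_{P_i}+(1+x_{P_i})\ee_{P_{i'}}$. A further commutator with $x_P$ multiplies this by $1+x_P$. So, with $I=\{P_l:l\in\mathcal I\}$, the group $\tilde\Gamma$ contains
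\[
\ee_{P_i,\,I-\{P_i\}}+\ee_{P_{i'},\,I-\{P_{i'}\}} .
\]
Multiplying by this element changes the value of $A$ at $u$, and at no other point of $U'$.

The $K\ell+1$ relations of Lemma~\ref{lem:koch} map into $\mathfrak a\bar{\mathcal A}$, since the quotient of $\bar{\mathcal A}\rtimes E_S$ by this subgroup is elementary abelian. Their normal closure $\Gamma_0$ is therefore a module over $\F_2[E_S]/\mathfrak a^{k-1}$ with $K\ell+1$ generators. So $|\Gamma_0|\le2^{O(\ell^{k-1})}$. Conjugacy classes also have size at most $2^{O(\ell^{k-1})}$, because $\mathfrak a^{k-1}\bar{\mathcal A}$ is central of that index in $\bar{\mathcal A}\rtimes E_S$.

Now $\Gamma=\tilde\Gamma/\Gamma_0$ is a quotient of $\mathcal G_S$ in which $y_Q$ is a Frobenius element. The conjugates of the image of a fiber of $A$ have density at most $2^{-|U'|+O(\ell^{k-1})}$ in $\Gamma$. Apply \eqref{eq:cheb}.
\end{proof}

Fix integers $r_1\ge\dots\ge r_k\ge0$. From here to the end of the next subsection, we take $K=1$ if $k=1$, and we assume $q\equiv3\pmod4$ if $k\ge2$. For regular $m$, let $M(P_0,u)$ be the matrix \eqref{eq:matrix} of $P_0P_1\cdots P_Km$ with the row and column of $P_0$ deleted. Its index set does not depend on $P_0$. Write $\bar M$ for its reduction modulo $2$, and let $P_1$ play the role of the index $1$ in Section~\ref{s:matrices}.

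Given $\varepsilon>0$, take $\tau\ge r_1$ large enough for Proposition~\ref{prop:resample}(b) for all $s\le r_1$, and take a small $c_0>0$. We say that $u$ is \emph{good} for $m$ if the following holds.
\begin{itemize}
\item For $k=1$: we have $|\E_{P_0}\psi_{r_1}(\bar M_z)\psi_{r_1}(\bar M_{z'})|\le2\varepsilon$ for all but a proportion $2^{-c_0\rho}$ of the pairs $z,z'\in\F_2^R$.
\item For $k\ge2$: we have $|\E_{P_0}\Theta^\tau_s(\bar M,\lambda)-2^{s^2}\one_{\lambda=0}|\le2\varepsilon$ for all $s\le r_1$ and all $\lambda$ that involve only coordinates in $R\cup\{P_1,\dots,P_K\}$.
\end{itemize}

\begin{lemma}\label{lem:good}
For each $u\in U$, with probability $1-o(1)$ the polynomial $m$ is regular and $u$ is good for it.
\end{lemma}
\begin{proof}
Condition on the small prime factors of $m$, with their multiplicities, and on the degrees of the others. This determines regularity, which we assume. The other prime factors are then independent and uniform of their degrees. Let $B$ consist of $P_1,\dots,P_K$ and the small primes dividing $m$ to odd order.

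Reveal the other factors $P$ in order of degree. Apply \eqref{eq:cheb} to the square roots of the primes $Q$ that lie in $Z_0\cup B$ or have already been revealed. The relative error at each step is $O(n2^{4L}q^{-L^2/2})$. So, at a cost of $o(1)$, we may treat all these $[Q/P]$ as independent uniform bits.

In this model, each $\bar M(P_0,u)$ is a uniform $C$-symmetric matrix conditioned on the symbols within $B\cup\{P_0\}$. These are at most $|B|^2=o(\rho)$ affine conditions. Its size $N$ satisfies $L/3\le N\le2L+K$. We have $C=0$ if $q\equiv1\pmod4$, and $C$ has rank at least $L/3-1$ otherwise. So Proposition~\ref{prop:resample} holds for all $P_0\in Z_0$ at once, with its failure probabilities multiplied by $2^{o(\rho)}$.

Given their common off-diagonal entries, the matrices $\bar M(P_0,u)$ are independent as $P_0$ varies, and conditional expectation is the operator $\mathcal E$. By Hoeffding's inequality, the average over $P_0$ of a bounded function is within $\varepsilon$ of its conditional mean with probability $1-O(2^{-cL})$. For $k=1$ we finish with Markov's inequality over $z,z'$. For $k\ge2$ we take a union bound over the $2^{O(\rho)}$ forms $\lambda$.
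\end{proof}

\subsection{Large deviations at the prime $2$}

Let $\pi(r\mid r')$ be the probability that a uniform $r'\times r'$ matrix over $\F_2$ has corank $r$. Put $r_0=\infty$. Let $\pi(r\mid\infty)$ be $\mu_{CL}(r)$ if $q\equiv3\pmod4$ and $\mu_S(r)$ otherwise. Define
\[
\phi_k(f)=\one[\rk_i(f)=r_i\text{ for all }i<k]\,\big(\one[\rk_k(f)=r_k]-\pi(r_k\mid r_{k-1})\big).
\]

\begin{proposition}\label{prop:two}
For each $\delta>0$ there are $K$ and $c>0$ with the following property. For every $C_0$ and every grid, there is a set $\mathcal T$ of regular polynomials, of density $1-o(1)$, such that for large $n$ every $\beta\colon W\to[-1,1]$ satisfies
\[
\PP\big[m\in\mathcal T\text{ and }|\E_w\beta(w)\phi_k(wm)|\ge\delta\big]\le2^{-c\rho\ell^k}.
\]
\end{proposition}
\begin{proof}
We choose $K$ and then $\varepsilon$ below. Let $\mathcal T$ consist of the regular $m$ for which all but a proportion $\delta/4$ of the $u$ are good. It has density $1-o(1)$ by Lemma~\ref{lem:good}. Suppose that $m$ lies in the event of the proposition. Then a proportion at least $\delta/4$ of the $u$ are good and satisfy
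\begin{equation}\label{eq:biased}
|\E_{P_0}\beta(w)\phi_k(wm)|\ge\delta/2,\qquad w=P_0P_1\cdots P_K.
\end{equation}

Write $m=m'Q_1\cdots Q_\rho$. Consider the symbols with $|I|<k$ supported on the primes of $m$ and of the grid. Those whose support avoids $R$ are determined by $m'$. Call a symbol \emph{top} if its support consists of one $Q_i$ and $k$ primes of $Z_1\cup\dots\cup Z_K$. Every other symbol whose support meets $R$ involves at most $k-1$ primes of $Z_1\cup\dots\cup Z_K$. So there are $O(L^{k+1}\ell^{k-1})=O(\ell^k)$ of these other symbols.

The \emph{record} of $m$ consists of $m'$, the parities of the $\deg Q_i$, and the values modulo $2^k$ of these other symbols. In it, $Q_i$ is named only by its label $i$. There are $2^{O(\ell^k)}$ records for each $m'$.

\medskip\noindent\textbf{Claim.} There is a constant $\delta_1>0$ such that, for each such $m$, we can choose $\alpha,\mathcal I,U'$ as in Lemma~\ref{lem:entropy} with $|U'|=\lceil\delta_1\ell^k\rceil$ and
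\[
\big(A^\alpha_{Q_i}(u)\big)_{i\le\rho}\in\mathcal L(u)\qquad\text{for all }u\in U'.
\]
Here $\mathcal L(u)\subseteq\F_2^\rho$ has at most $2^{(1-c)\rho}$ elements. It is determined by $\beta$, $u$, the record, and one further choice from a bounded set.

\medskip\noindent\emph{The case $k=1$.} Take $\varepsilon=\delta^2/16$ and $\delta_1=\delta/4$. By quadratic reciprocity, $\bar M(P_0,u)=M'_z$, where $M'$ is determined by $P_0$, $u$ and the record, and $z_i=[P_1/Q_i]=A^1_{Q_i}(u)$. Let $\mathcal L(u)$ be the set of $z$ with $|\E_{P_0}\beta(w)\psi_{r_1}(M'_z)|\ge\delta/2$, and let $\sigma$ be its density. Average over $z\in\mathcal L(u)$ with suitable signs, and apply Cauchy--Schwarz in $P_0$. For good $u$ this gives $\delta^2/4\le2\varepsilon+2^{-c_0\rho}\sigma^{-2}$. So $\sigma=O(2^{-c_0\rho/2})$, as claimed.

\medskip\noindent\emph{The case $k\ge2$.} A top symbol has $|I|=k-1$, and its first two arguments are distinct. So \eqref{eq:matrix} gives
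\begin{equation}\label{eq:split}
M(P_0,u)\equiv M'+2^{k-1}\sum_{Q\in R}\Delta_Q(u)\pmod{2^k}.
\end{equation}
Here $M'$ is determined by $P_0$, $u$ and the record. The matrix $\Delta_Q(u)$ over $\F_2$ collects the top symbols that involve $Q$. It does not depend on $P_0$, its diagonal is zero, and it is supported on the rows and columns $P_1,\dots,P_K,Q$. In particular the record determines $\bar M$, the ranks $\rk_i(wm)$ for $i<k$, and the spaces $\mathcal V,\mathcal V'$ of \eqref{eq:pairing}.

Suppose that these ranks equal the $r_i$; otherwise $\phi_k(wm)=0$. Then $\phi_k$ is a function of the pairing $b$ which has mean zero and is invariant under changes of bases. Its Fourier expansion therefore has the form
\[
\phi_k(wm)=\sum_{s=1}^{r_{k-1}}\gamma_s\sum_{(y^a)\in\Inj_s(\mathcal V')}\ \sum_{(x^a)\in\Inj_s(\mathcal V)}(-1)^{\sum_ab(y^a,x^a)},\qquad|\gamma_s|\le1 .
\]
The \emph{shape} of a term consists of $s$ and the coordinates of all $x^a,y^a$ at $P_1,\dots,P_K$. Call it \emph{degenerate} if $x^1$ is constant on these $K$ coordinates.

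Degeneracy is an average of $2^{K-1}$ characters. So for good $u$ the degenerate shapes contribute at most $\sum_s(2^{s^2+1-K}+2\varepsilon)$ to \eqref{eq:biased}. We take $K\ge k$ large and $\varepsilon$ small enough that this is at most $\delta/4$. Let $\delta_1$ be $\delta/4$ divided by the number of shapes. Then some nondegenerate shape contributes at least $\delta_1$ in absolute value, for a set of good $u$ of density at least $\delta_1$.

Fix this shape. Put $\alpha=(x^1_{P_i})_i$, and choose a $k$-element set $\mathcal I$ on which $\alpha$ is not constant. Our set of good $u$ has at least $\delta_1\ell^k$ distinct projections to $\prod_{i\in\mathcal I}Z_i$, so we can choose $U'$ inside it.

Insert \eqref{eq:split} in \eqref{eq:pairing}. As the shape is fixed, the entries of $\Delta_Q(u)$ between two of the $P_i$ contribute a sign that depends only on $u$. The other entries contribute
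\[
\lambda_u=\sum_{Q\in R}\sum_{a,i}\big(y^a_Q\,\Delta_Q(u)_{QP_i}\,x^a_{P_i}+y^a_{P_i}\,\Delta_Q(u)_{P_iQ}\,x^a_Q\big).
\]
We regard this as a linear form in the coordinates at $R$. Its coefficient of $y^1_Q$ is $A^\alpha_Q(u)$. So the contribution of our shape is $\pm\Sigma_u(\lambda_u)$, where
\[
\Sigma_u(\lambda)=\E_{P_0}\sum_{(Y,X)}\beta'(P_0,Y,X)(-1)^{\lambda(Y,X)}.
\]
The inner sum is over the pairs counted by $\Theta_s^\tau(\bar M,0)$. The weights satisfy $|\beta'|\le1$, and they are determined by $\beta$, $u$, the record and the shape.

We finish with the argument of the Johnson bound in coding theory. Let $\lambda_1,\dots,\lambda_h$ be distinct forms in the coordinates at $R$ with $|\Sigma_u(\lambda_i)|\ge\delta_1$, and put $\nu=2^{r_1^2}+1$. Add the $\Sigma_u(\lambda_i)$ with suitable signs and apply Cauchy--Schwarz. Since $u$ is good,
\[
(\delta_1h)^2\le\nu\,(h\nu+2\varepsilon h^2).
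\]
Taking $\varepsilon\le\delta_1^2/(4\nu)$ gives $h\le2\nu^2/\delta_1^2$. So $\lambda_u$ lies in a list of bounded size, which proves the claim.

\medskip
It remains to sum $1/|m|=1/(|m'||Q_1|\cdots|Q_\rho|)$ over the $m$ in question. The sum of $1/|m'|$ is at most $n+1$. There are $2^{O(\ell^k\log L)}$ choices for the rest of the record, the shape, $\mathcal I$ and $U'$. By the claim there are then at most $2^{(1-c)\rho|U'|}$ choices for the functions $A^\alpha_{Q_i}|_{U'}$. Given these, Lemma~\ref{lem:entropy} bounds each sum of $1/|Q_i|$ by $L\,2^{-|U'|+O(\ell^{k-1})}$. The total is at most
\[
2^{-c\rho|U'|+O(\ell^k\log L+\rho\ell^{k-1}+\rho\log L)},
\]
and the error in the exponent is $o(\rho\ell^k)$.
\end{proof}

\subsection{Large deviations at the archimedean place}

For primes with $e^{\sqrt L}<\deg P\le ne^{-\sqrt L}$, put $c_P=-\sqrt{2/L}\,\sin(2\pi\vartheta\deg P)|P|^{-1/2}$. Put $c_P=0$ for all other primes. Then $\sigma_n^2=\sum c_P^2$ tends to $1$. For $f\in\mathcal M_n$ let $\tilde\Xi(f)=\sum_Pc_P(\frac fP)$. The next lemma follows the method of \cite{FR}.

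\begin{lemma}\label{lem:explicit}
For random squarefree $f\in\mathcal M_n$, we have $\Xi(f)-\tilde\Xi(f)\to0$ in probability.
\end{lemma}
\begin{proof}
Let $Y=\lfloor n/L^{1/4}\rfloor$. The indicator of $[-\vartheta,\vartheta]$ lies between two even trigonometric polynomials of degree $Y$ whose coefficients $h^\pm(t)$ differ from its own by $O(1/Y)$ \cite[Chapter 1]{Montgomery}. By the explicit formula, $N_\vartheta(f)-4g\vartheta$ lies between the two quantities
\[
O(L^{1/4})-2\sum_{\deg P^i\le Y}h^\pm(\deg P^i)\frac{\deg P}{|P|^{i/2}}\Big(\frac fP\Big)^i,\qquad h^\pm(t)=\frac{\sin2\pi\vartheta t}{\pi t}+O(1/Y).
\]
The terms with $i\ge2$ contribute $O(1+\sum_{P\mid f}|P|^{-1})$, because $\sum\sin(4\pi\vartheta t)/t$ has bounded partial sums. This has bounded mean.

The functions $(\frac fP)$ with $\deg P\le Y$ are orthogonal on $\mathcal M_n$. So for $i=1$, the errors $O(1/Y)$ and the primes outside the range defining $c_P$ contribute $O(\sqrt L)$ in mean square. What remains is $\sqrt{2L}\,\tilde\Xi(f)/\pi$. Since squarefree polynomials have density $1-1/q$, the lemma follows.
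\end{proof}

\begin{proposition}\label{prop:infinity}
Fix a real number $s$ and $\delta>0$, and let $\psi(f)=e^{is\tilde\Xi(f)}-e^{-s^2\sigma_n^2/2}$. For any fixed $k,K,C_0$ and large $n$, every grid and every $\beta\colon W\to[-1,1]$ satisfy
\[
\PP\big[|\E_w\beta(w)\psi(wm)|\ge\delta\big]\le2^{-c|W|}.
\]
\end{proposition}
\begin{proof}
Let $\lambda_w$ be real numbers of size $L^{O(1)}$. Then $\sum_w\lambda_w\tilde\Xi(wm)=\sum_Pb_P(\frac mP)$, with $b_P=c_P\sum_w\lambda_w(\frac wP)$. The product of two distinct elements of $W$ is not a square, and $c_P$ depends only on $\deg P$. So \eqref{eq:cheb} gives
\[
\sum_Pb_P^2=\sigma_n^2\sum_w\lambda_w^2+O(\eta),\qquad\eta=\exp(-ce^{\sqrt L}).
\]
If the residues of $m$ modulo the $P$ were independent, the mean of $\exp(i\sum b_P(\frac mP))$ would be $\prod_P\exp(-b_P^2/2+O(b_P^4+b_P^2/|P|))$. Let $D$ be the largest even integer below $e^{\sqrt L}/2$. By the Chinese remainder theorem, the moments of $\sum b_P(\frac mP)$ of order at most $D$ equal those of the independent model. In both, the mean Taylor remainder of order $D$ is at most $(\frac12\sum b_P^2)^{D/2}/(D/2)!=O(\eta)$. Hence
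\[
\E_m\exp\Big(i\sum_w\lambda_w\tilde\Xi(wm)\Big)=\prod_we^{-\sigma_n^2\lambda_w^2/2}+O(\eta).
\]
Now expand the $2h$-th absolute moment of $\E_w\beta(w)\psi(wm)$, for $h\le|W|$. Up to $O(4^h\eta)$, it is the same as if the $\tilde\Xi(wm)$ were independent Gaussians of variance $\sigma_n^2$. In that case the $\psi(wm)$ are independent, centered and bounded, so the moment is at most $(C_2h/|W|)^h$ for an absolute constant $C_2$. Apply Markov's inequality with $h=\lfloor\delta^2|W|/(2C_2)\rfloor$. The error is negligible because $|W|=L^{O(1)}$.
\end{proof}

\subsection{Main results}

Fix $j$, $b_0$ and a nonzero polynomial $D_0$. The \emph{profile} of $f\in\mathcal M_n$ consists of $[\DD_j(f)]$, the $a$-number of $X_f$, the residue of $f$ modulo $D_0$, and the degrees and multiplicities of the prime factors of $f$.

\begin{theorem}\label{thm:main}
Fix an odd prime power $q$. Let $f$ be uniform among monic squarefree polynomials of odd degree $n$, and let $\mathcal S_n$ be any event that depends only on the profile of $f$. The following hold as $n\to\infty$, uniformly in the events.
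\begin{enumerate}
\item[(a)] If $q\equiv3\pmod4$, then $\PP[\mathcal S_n,\ G(f)\cong A]=\mu(A)\PP[\mathcal S_n]+o(1)$ for each finite abelian $2$-group $A$.
\item[(b)] If $q\equiv1\pmod4$, then $\PP[\mathcal S_n,\ \rk_1(f)=r]=\mu_S(r)\PP[\mathcal S_n]+o(1)$ for each $r\ge0$.
\item[(c)] Fix $k\ge1$, and let $\mathcal S'_n$ be any event that depends only on the profile of $f$ and on $G(f)/2^kG(f)$. Then $\PP[\mathcal S'_n,\ \Xi(f)\le x]=\Phi(x)\PP[\mathcal S'_n]+o(1)$ for each real $x$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:strata}, every stratum condition depends only on the profile, for suitable $j$ and $b_0$. Whether $G(f)\cong A$ depends only on $G(f)/2^kG(f)$ once $2^{k-1}A=0$. So Theorems~\ref{thm:A} and \ref{thm:B} follow.

\begin{proof}
The profile records whether $f$ is squarefree. We may therefore let $f$ be uniform in $\mathcal M_n$ and include squarefreeness in the events. Let $\Psi$ and $\Psi'$ be the indicators of $\mathcal S_n$ and $\mathcal S'_n$.

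Fix a grid and let $m$ range over regular polynomials. There are $2^{O(L^2)}$ possibilities for the residue and the factorization type of $m$, and these determine those of every $wm$. By Proposition~\ref{prop:witt}, there are at most $2^{O(\ell\log^2L)}$ functions $w\mapsto\Psi(wm)$. By Proposition~\ref{prop:matrix}, the groups $G(wm)/2^kG(wm)$ are determined by $O(\ell^{k+1})$ symbols modulo $2^k$. So there are at most $2^{O(\ell^{k+1})}$ functions $w\mapsto\Psi'(wm)$.

For (a) and (b), let $\delta>0$ and take $K$ from Proposition~\ref{prop:two}. Apply that proposition to every possible function $\beta(w)=\Psi(wm)$. Since $\ell\log^2L=o(\rho\ell^k)$, the union bound shows that $|\E_w\Psi(wm)\phi_k(wm)|<\delta$ with probability $1-o(1)$. As $\delta$ is arbitrary, Lemma~\ref{lem:TK} gives
\[
\E_f\Psi(f)\phi_k(f)\to0 .
\]
The case $k=1$ proves (b).

For (a), let $r_i=\dim2^{i-1}A/2^iA$, choose $h$ with $r_h=0$, and put $\pi_i=\pi(r_i\mid r_{i-1})$. Then
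\[
\one[G(f)\cong A]-\pi_1\cdots\pi_h=\sum_{k=1}^h\pi_{k+1}\cdots\pi_h\,\phi_k(f).
\]
For a Haar-random square matrix over $\Z_2$, each pairing \eqref{eq:pairing} is uniform given the matrix modulo $2^{k-1}$. So $\pi_1\cdots\pi_h$ is the limiting probability that its cokernel is $A$. This limit is $\mu(A)$ by \cite{FW}, which proves (a).

For (c), take $K=k+1$, so that $\ell^{k+1}=o(|W|)$. Proposition~\ref{prop:infinity}, the union bound and Lemma~\ref{lem:TK} give
\[
\E_f\Psi'(f)\big(e^{is\tilde\Xi(f)}-e^{-s^2/2}\big)\to0\qquad\text{for every real }s.
\]
Consider a subsequence on which $\PP[\mathcal S'_n]$ is bounded below. By L\'evy's continuity theorem, the conditional law of $\tilde\Xi(f)$ tends to the standard normal law along it. By Lemma~\ref{lem:explicit}, so does that of $\Xi(f)$. On a subsequence where $\PP[\mathcal S'_n]\to0$ there is nothing to prove.
\end{proof}

\end{document}
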